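\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\vL}{{\mathcal L}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Kramers-Fokker-Planck equation]{A short proof of the large-time asymptotics\\
for the Kramers-Fokker-Planck equation\\ with a decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of X.~P.~Wang's theorem on the Kramers-Fokker-Planck
operator with a short-range potential: high-energy resolvent bounds and, in dimension
three, absence of small eigenvalues and the $t^{-3/2}$ asymptotics of the semigroup.
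The proof rests on the reversal of velocities, an average in the variable $x+v$, and
Hardy's inequality. It applies to potentials with any positive power of decay.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle subject to friction and to a force $-\nabla V$ is described, in
suitable units and after conjugation by the square root of the Maxwellian, by the
equation $\partial_tu+Pu=0$ on $\bR^{2n}_{x,v}$, where
\begin{equation}
P=-\Delta_v+\frac14|v|^2-\frac n2+v\cdot\nabla_x-\nabla V(x)\cdot\nabla_v
\end{equation}
is the Kramers-Fokker-Planck (KFP) operator. A stationary solution is
\[
\gm(x,v)=e^{-V(x)/2}\psi_0(v),\qquad \psi_0(v)=(2\pi)^{-n/4}e^{-|v|^2/4}.
\]

For a large class of confining potentials, solutions converge exponentially fast to a
multiple of $\gm$ (see \cite{hln}). For decaying potentials, $\gm$ is not in $L^2$ and
there is no spectral gap. Wang \cite{w} found the large-time behavior in this case for
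$n=3$, by scattering theory. His method was extended to $n=1$ in \cite{nw} and to
$n\ge4$ in \cite{pwz}, where the computation of the leading coefficient is also
shortened. The spectrum for long-range potentials is the subject of \cite{wlr}. Upper
bounds on the decay of solutions have also been obtained by hypocoercivity and Nash-type
inequalities: see \cite{bdmms} for $V=0$, \cite{bds} for very weak confinement, and
\cite{g} for Gaussian bounds with bounded potentials.

The purpose of this note is to give a short proof of the main theorem of \cite{w}.
Let $V$ be real and $C^1$, with
\begin{equation}\label{ass}
|\nabla V(x)|\le C\w{x}^{-1-\rho},\qquad \w{x}=(1+|x|^2)^{1/2},
\end{equation}
for some $\rho\ge-1$. If $n=3$ and $\rho>0$, integration of \eqref{ass} along rays and
great circles shows that $V=V_\infty+O(\w x^{-\rho})$ for a constant $V_\infty$.
Subtracting it does not change $P$, and in this case we always take
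\begin{equation}\label{norm}
|V(x)|\le C\w x^{-\rho}.
\end{equation}
This convention is implicit in \cite{w} and explicit in \cite{pwz}. Without it, the
leading term in \eqref{asym} below is multiplied by $e^{V_\infty}$. We give $P$ its
maximal domain in $L^2$ and write $R(z)=(P-z)^{-1}$, $S(t)=e^{-tP}$ and
$\vL^{2,s}=L^2(\bR^{2n};\w x^{2s}dxdv)$.

\begin{theorem}\label{main}
(a). Let $n\ge1$ and $\rho\ge-1$. There is $C_0\ge1$ such that every $z$ with
$|\Im z|>C_0$ and $\Re z\le C_0^{-1}|\Im z|^{1/2}$ lies in the resolvent set of $P$, and
\begin{equation}\label{high}
\|R(z)\|\le C_0|z|^{-1/2},\qquad \|(1-\Delta_v+v^2)^{1/2}R(z)\|\le C_0|z|^{-1/4}.
\end{equation}

(b). Let $n=3$ and $\rho>0$. Some neighborhood of $0$ in $\bC$ contains no eigenvalue
of $P$, and for $s>3/2$,
\begin{equation}\label{decay}
\|S(t)\|_{\vL^{2,s}\to\vL^{2,-s}}\le Ct^{-3/2},\qquad t>0.
\end{equation}

(c). Let $n=3$, $\rho>0$, $s>3/2$ and $0<4\ep<\min(1,\rho,2s-3)$. Then, in the norm of
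operators from $\vL^{2,s}$ to $\vL^{2,-s}$,
\begin{equation}\label{asym}
S(t)=(4\pi t)^{-3/2}\w{\gm,\cdot}\gm+O(t^{-3/2-\ep}),\qquad t\to+\infty.
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{w}, where (b) requires $\rho>1$ and (c) requires
$\rho>2$. The 2014 preprint states (a) with the weaker exponents $\frac13,\frac16$ in
place of $\frac12,\frac14$. The latter are not new: they are quoted from the published
version in \cite{pwz}.

The proof in \cite{w} integrates the resolvent along both sides of the continuous
spectrum. For this it needs a spectral decomposition of the free operator,
pseudodifferential calculus, a limiting absorption principle, a Fredholm analysis
excluding a resonance at zero, and a separate identification of the coefficient of
$z^{1/2}$ in $R(z)$. Its high-energy part relies on a semiclassical subelliptic theorem.
We use none of these. A symmetry argument shows that the spectrum in $\Re z<1/2$ is
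real, so the contour can stay away from the positive axis. On such a contour we need
only the leading term of $R(z)w$ in the unweighted space $L^2$, and we get it from an
exact relation between $P$ and $-\Delta_x$. This gives the $L^2$ asymptotics of
$S(t)w$, and \eqref{asym} follows from $S(2t)=S(t)^2$. Part (a) comes from two
integrations by parts.

The separate ingredients have earlier sources. H\'erau, Hitrik and Sj\"ostrand
\cite[Section 3]{hhs} used the Hermitian form given by $v\mapsto-v$ to prove that the
small eigenvalues of semiclassical KFP operators are real. Lemma \ref{real} is a
quantitative form of their idea, and the symmetry is also used in \cite{wfr}.
Integration over $x+v=\mathrm{const}$ goes back to Kramers' derivation of the
Smoluchowski equation \cite{k}. The estimate \eqref{freelow} is related to the
mode-by-mode bounds of \cite{bdmms} and to the hypoelliptic Poincar\'e inequality of
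\cite{aamn}. The case $z>0$ of Lemma \ref{lap} is Agmon's division argument \cite{ag},
the doubling of time is that of Nash \cite{na}, and the appendix adapts the usual
commutator estimate for the complex Airy operator. The only results we quote are
Hardy's inequalities, the essential maximal accretivity of the free operator, and two
textbook facts on semigroups. Each is stated where it is used.

Section 2 contains estimates for the free operator and for the Laplacian. Section 3
treats $P$ near the threshold zero. Section 4 treats high energies and completes the
proof. Appendix A proves the inequalities for complex harmonic oscillators used in
Section 2.

We write $\|\cdot\|$ for the $L^2$ norm in whichever variables are present, and
$\|u\|_s=\|\w x^su\|$. The scalar product is linear in its second argument, and
$\hat u=\int e^{-ix\cdot\xi}u\,dx$.

\section{The free operator and the Laplacian}

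Put
\[
a=\nabla_v+\frac v2,\qquad N=a^*\cdot a=-\Delta_v+\frac14|v|^2-\frac n2,\qquad
P_0=N+v\cdot\nabla_x .
\]
The harmonic oscillator $N$ has spectrum $\{0,1,2,\dots\}$ in $L^2(\bR^n_v)$, and its
kernel is spanned by the unit vector $\psi_0$. Let $\Pi$ be the orthogonal projection
on $\psi_0$ in the variable $v$. Then
\begin{equation}\label{osc}
\|\nabla_vu\|^2+\frac14\||v|u\|^2=\|au\|^2+\frac n2\|u\|^2,\qquad
\|(1-\Pi)u\|\le\|au\|.
\end{equation}
We shall use Hardy's inequalities
\begin{equation}\label{hardy}
\big\||x|^{-1}f\big\|\le2\|\nabla f\|,\qquad
\int_0^\infty\frac{|g(r)|^2}{|r-k|^2}\,dr\le4\int_0^\infty|g'(r)|^2\,dr .
\end{equation}
The first holds for $f\in H^1(\bR^3)$, and the second for $k>0$ and
$g\in H^1_{\rm loc}(]0,\infty[)$ with $g(k)=0$.

Define the average
\[
M_0u(x)=\int_{\bR^n}\psi_0(v)\,u(x-v,v)\,dv .
\]
The Cauchy-Schwarz inequality and $\w x\le2\w{x-v}\w v$ give
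\begin{equation}\label{M0}
\|M_0u\|_s\le C_s\|u\|_s,\qquad s\ge0 .
\end{equation}
If $f$ is a function of $x$, then $\psi_0f$ denotes the function $\psi_0(v)f(x)$.

\begin{prop}\label{free}
Let $u$ have compact support, with $\partial_v^\alpha u\in C^1(\bR^{2n})$ for all
$\alpha$. Then
\begin{equation}\label{freehigh}
|\mu|^{1/2}\|u\|\le C\big(\|(P_0-i\mu)u\|+\|u\|\big),\qquad\mu\in\bR .
\end{equation}
If $n=3$, then also
\begin{equation}\label{freelow}
\|u\|_{-1}+\|u-\psi_0M_0u\|\le C\big(\|P_0u\|+\|au\|\big).
\end{equation}
\end{prop}

\begin{proof}
The Fourier transform turns $P_0$ into $N+iv\cdot\xi$. Apply Lemma \ref{fibre} to
$\hat u(\xi,\cdot)$, square, and integrate in $\xi$. This gives \eqref{freehigh} and
\[
\|Ku\|\le C\big(\|P_0u\|+\|au\|\big),\qquad K=\min(|D_x|,1).
\]
Let $n=3$, and split $u=u_1+u_2$ into the frequencies $|\xi|\le1$ and $|\xi|>1$. By
\eqref{hardy},
\[
\|u\|_{-1}\le2\|\nabla_xu_1\|+\|u_2\|\le3\|Ku\|.
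\]
Next, the Fourier transform of $\psi_0M_0u-\Pi u$ is
\[
\psi_0(v)\int(e^{-iv'\cdot\xi}-1)\,\psi_0(v')\,\hat u(\xi,v')\,dv',
\]
and $|e^{-iv'\cdot\xi}-1|\le2\w{v'}\min(|\xi|,1)$. Hence
$\|\psi_0M_0u-\Pi u\|\le C\|Ku\|$. Together with $\|u-\Pi u\|\le\|au\|$, this proves
\eqref{freelow}.
\end{proof}

Now let $n=3$ and $\Sigma=\{z\ne0;\ \Re z\le|\Im z|\}$. For $z\in\Sigma$ one has
\begin{equation}\label{sector}
\big||\xi|^2-z\big|\ge c\,(|\xi|^2+|z|),\qquad c>0,
\end{equation}
and we define $\Phi_z\in L^2(\bR^3)$ by $\hat\Phi_z(\xi)=(|\xi|^2-z)^{-1}$.

\begin{lemma}\label{lap}
(a). Let $z\in\Sigma$ or $z>0$. If $h\in L^2(\bR^3)$ solves $(-\Delta-z)h=\dv G$ with
$\|G\|_1<\infty$, then $\|h\|\le C\|G\|_1$, with $C$ independent of $z$.

(b). Let $0<4\ep<\min(1,2s-3)$. For $z\in\Sigma$ one has $\|\Phi_z\|\le C|z|^{-1/4}$ and
\[
\|(-\Delta-z)^{-1}F-\hat F(0)\Phi_z\|\le C|z|^{\ep-1/4}\|F\|_s .
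\]
\end{lemma}

\begin{proof}
(a). We have $(|\xi|^2-z)\hat h=i\xi\cdot\hat G$ and, by \eqref{hardy},
\begin{equation}\label{G}
\big\||\xi|^{-1}\hat G\big\|+\|\nabla\hat G\|\le C\|G\|_1 .
\end{equation}
If $z\in\Sigma$, then $|\hat h|\le C|\xi|^{-1}|\hat G|$ by \eqref{sector}, which proves
the claim.

Let $z=k^2$ with $k>0$. For almost every $\omega\in\mathbb S^2$, the function
$g_\omega(r)=ir\omega\cdot\hat G(r\omega)$ is in $H^1_{\rm loc}(]0,\infty[)$, and
$\hat h(r\omega)=g_\omega(r)/(r^2-k^2)$ is square integrable near $r=k$. This forces
$g_\omega(k)=0$. Since $|r\hat h(r\omega)|\le|g_\omega(r)|/|r-k|$ and
$|g_\omega'|\le|\hat G|+r|\nabla\hat G|$, we get from \eqref{hardy} and \eqref{G}
\[
\|\hat h\|^2\le4\int_{\mathbb S^2}\int_0^\infty|g_\omega'(r)|^2\,dr\,d\omega
\le C\|G\|_1^2 .
\]

(b). Since $s-2\ep>3/2$,
\[
|\hat F(\xi)-\hat F(0)|\le2|\xi|^{2\ep}\int|x|^{2\ep}|F|\,dx\le C|\xi|^{2\ep}\|F\|_s .
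\]
Both bounds now follow from \eqref{sector} and the identity
\[
\int_{\bR^3}\frac{|\xi|^{4\theta}\,d\xi}{(|\xi|^2+|z|)^2}=C_\theta|z|^{2\theta-1/2},
\qquad0\le\theta<\frac14,
\]
used with $\theta=0$ and $\theta=\ep$.
\end{proof}

\section{Spectral properties near the threshold zero}

We first recall the standard realization of $P$, for $n\ge1$ and $\rho\ge-1$. The
closure of $P_0$ on $C_0^\infty(\bR^{2n})$ is maximally accretive
\cite[Proposition 5.5]{hln}. The operator $-\nabla V\cdot\nabla_v$ is skew-symmetric.
By \eqref{osc} and $\|au\|^2=\Re\w{u,P_0u}$, it is $P_0$-bounded with relative bound
zero. An accretive perturbation of relative bound less than one preserves maximal
accretivity \cite[Theorem III.2.7]{en}. So $P$ is maximally accretive on $D(P_0)$, it
has $C_0^\infty$ as a core, and
\begin{equation}\label{energy}
\Re\w{u,Pu}=\|au\|^2,\qquad u\in D(P).
\end{equation}
In particular $\|R(z)\|\le|\Re z|^{-1}$ for $\Re z<0$.

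Let $Ju(x,v)=u(x,-v)$. Integration by parts on the core gives $JPJ\subset P^*$. Both
operators are maximally accretive, so
\begin{equation}\label{J}
P^*=JPJ .
\end{equation}
Thus $P$ is the adjoint of its formal adjoint on $C_0^\infty$, which means that $D(P)$
is the maximal domain. By \eqref{J}, $z$ is in the resolvent set as soon as $P-z$ and
$P-\bar z$ are both bounded below.

\begin{lemma}\label{real}
Let $n\ge1$ and $\rho\ge-1$. Every nonreal $z$ with $\Re z<1/2$ is in the resolvent
set of $P$, and
\[
\|R(z)\|\le\frac{2+|\Im z|^{-1}}{1-2\Re z}.
\]
\end{lemma}

\begin{proof}
Let $z=\lambda+i\mu$, $u\in D(P)$, $\|u\|=1$ and $q=\|(P-z)u\|$. Since $J\Pi=\Pi$,
\eqref{osc} and \eqref{energy} give
\[
\w{Ju,u}\ge1-2\|(1-\Pi)u\|^2\ge1-2\|au\|^2\ge1-2\lambda-2q .
\]
By \eqref{J}, $\w{Ju,Pu}$ is real, so that $\Im\w{Ju,(P-z)u}=-\mu\w{Ju,u}$. Therefore
$q\ge|\mu|(1-2\lambda-2q)$, that is, $(2+|\mu|^{-1})q\ge1-2\lambda$. The same holds
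for $\bar z$.
\end{proof}

In the rest of this section $n=3$ and $0<\rho\le1$. The upper bound on $\rho$ is
harmless, because \eqref{ass} remains true when $\rho$ is decreased. Put
\[
Mu=M_0(e^{-V/2}u),\qquad d(u)=\|Pu\|+\|au\| .
\]
Then $M$ satisfies \eqref{M0}, and
\begin{equation}\label{dual}
\int h\,Mu\,dx=\iint h(x+v)\,\gm\,u\,dxdv
\end{equation}
whenever the right side converges absolutely. In particular
$\widehat{Mu}(0)=\w{\gm,u}$ for $u\in\vL^{2,s}$, $s>3/2$.

\begin{lemma}\label{avg}
For $u\in D(P)$ one has, in the sense of distributions,
\begin{equation}\label{inter}
MPu=-\Delta Mu-\dv M(u\nabla V).
\end{equation}
Moreover,
\begin{equation}\label{macro}
\|u\|_{-1}\le Cd(u),\qquad\|u-\psi_0Mu\|\le C\big(d(u)+\|u\|_{-\rho}\big).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $u\in C_0^\infty$. The formal adjoint of $P$ satisfies
\[
\gm^{-1}P^*\gm=-\Delta_v+v\cdot(\nabla_v-\nabla_x)+\nabla V(x)\cdot\nabla_v .
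\]
For $h\in C_0^\infty(\bR^3)$, this operator sends $h(x+v)$ to
$-(\Delta h)(x+v)+\nabla V(x)\cdot(\nabla h)(x+v)$. In view of \eqref{dual}, this is
\eqref{inter}.

Let $U=e^{V/2}u$. Then $aU=e^{V/2}au$ and $P_0U=e^{V/2}(Pu+\nabla V\cdot au)$. As $V$
and $\nabla V$ are bounded, \eqref{freelow} gives
\[
\|U\|_{-1}+\|U-\psi_0M_0U\|\le Cd(u).
\]
This proves the first bound in \eqref{macro}. The second follows because
\[
\|U-u\|+\|M_0U-Mu\|\le C\|u\|_{-\rho}
\]
by \eqref{norm} and \eqref{M0}.
\end{proof}

The next estimate yields both the absence of small eigenvalues and the behavior of the
resolvent.

\begin{prop}\label{compare}
There are $\delta\in\,]0,1/2[$ and $C>0$ with the following property. Let
$|z|\le\delta$, with $z\in\Sigma$ or $z>0$. Suppose that $u\in D(P)$, $w\in\vL^{2,1}$
and $f\in L^2(\bR^3)$ satisfy
\[
(P-z)u=w,\qquad(-\Delta-z)f=Mw .
\]
Then
\begin{equation}\label{comp}
\|u-\psi_0f\|\le C|z|^{\rho/4}\big(\|f\|+|z|^{-1/4}\|w\|_1\big).
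\end{equation}
\end{prop}

\begin{proof}
Put $\eta=|z|^{1/4}\le1$ and $\beta=\|w\|_1+\eta^2\|u\|$. Clearly $\|Pu\|\le\beta$. By
\eqref{energy} and \eqref{macro},
\[
\|au\|^2\le|z|\|u\|^2+\|u\|_{-1}\|w\|_1\le\beta^2+C\beta\,d(u).
\]
Hence $d(u)^2\le4\beta^2+C\beta\,d(u)$, and so
\begin{equation}\label{beta}
d(u)+\|u\|_{-1}\le C\beta .
\end{equation}
By \eqref{inter}, $(-\Delta-z)(Mu-f)=\dv M(u\nabla V)$. Lemma \ref{lap} (a),
\eqref{M0} and \eqref{ass} therefore give
\[
\|Mu-f\|\le C\|u\nabla V\|_1\le C\|u\|_{-\rho}.
\]
The inequality $\tau^\rho\le1+\tau$, with $\tau=(\eta\w x)^{-1}$, gives
$\|u\|_{-\rho}\le\eta^\rho\|u\|+\eta^{\rho-1}\|u\|_{-1}$. Using \eqref{macro} and
\eqref{beta}, we find
\begin{align*}
\|u-\psi_0f\|&\le C\big(d(u)+\|u\|_{-\rho}\big)
\le C\big(\eta^\rho\|u\|+\eta^{\rho-1}\beta\big)\\
&\le C\eta^\rho\big(\|u\|+\eta^{-1}\|w\|_1\big),
\end{align*}
with $C$ independent of $\delta$. Insert $\|u\|\le\|f\|+\|u-\psi_0f\|$ and choose
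$\delta$ with $C\delta^{\rho/4}\le1/2$.
\end{proof}

\begin{theorem}\label{low}
The operator $P$ has no eigenvalue with $|z|\le\delta$. If $0<4\ep<\min(\rho,2s-3)$,
then for $z\in\Sigma$ with $|z|\le\delta$ and $w\in\vL^{2,s}$,
\begin{equation}\label{res}
\|R(z)w-\w{\gm,w}\psi_0\Phi_z\|\le C|z|^{\ep-1/4}\|w\|_s .
\end{equation}
\end{theorem}

\begin{proof}
By accretivity and Lemma \ref{real}, the spectrum of $P$ in the disc $|z|\le\delta$ is
contained in $[0,\delta]$. If $Pu=0$, then $d(u)=0$ by \eqref{energy}, and $u=0$ by
\eqref{macro}. If $Pu=zu$ with $0<z\le\delta$, then \eqref{comp} with $w=0$ and $f=0$
gives $u=0$.

For \eqref{res}, take $u=R(z)w$ and $f=(-\Delta-z)^{-1}Mw$. Lemma \ref{lap} (b) gives
\[
\|f-\w{\gm,w}\Phi_z\|\le C|z|^{\ep-1/4}\|w\|_s,\qquad\|f\|\le C|z|^{-1/4}\|w\|_s .
\]
By \eqref{comp}, $\|u-\psi_0f\|\le C|z|^{(\rho-1)/4}\|w\|_s$, and \eqref{res} follows.
\end{proof}

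\section{Large-time behavior of the semigroup}

We begin with high energies, which determine the shape of the contour.

\begin{proof}[Proof of Theorem \ref{main} (a)]
Let $\Lambda=(1-\Delta_v+v^2)^{1/2}$, $z=\lambda+i\mu$ and $\lambda_+=\max(\lambda,0)$.
For $u\in C_0^\infty$ with $\|u\|=1$, put $q=\|(P-z)u\|$ and $Q=1+\lambda_++q$. By
\eqref{energy}, $0\le\|au\|^2\le\lambda+q$. Hence $|\lambda|\le Q$ and, by \eqref{osc},
$\|\Lambda u\|^2\le CQ$. Since $\nabla V$ is bounded,
\[
\|(P_0-i\mu)u\|\le q+|\lambda|+C\|\Lambda u\|\le CQ .
\]
So $|\mu|^{1/2}\le CQ$ by \eqref{freehigh}. Altogether,
\[
|z|^{1/2}+\|\Lambda u\|^2\le C_1(1+\lambda_++q).
\]
If $|\mu|>C_0$ and $\lambda\le C_0^{-1}|\mu|^{1/2}$ with $C_0$ large, then
$C_1(1+\lambda_+)\le\frac12|z|^{1/2}$, and
\[
\tfrac12|z|^{1/2}+\|\Lambda u\|^2\le C_1q .
\]
This gives $|z|^{1/2}\le2C_1q$ and $|z|^{1/4}\|\Lambda u\|\le C_1q$. These bounds
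extend to unit vectors of $D(P)$ and hold for $\bar z$ too. Thus $z$ is in the
resolvent set, and \eqref{high} holds if we also take $C_0\ge2C_1$.
\end{proof}

Define
\[
\varphi(\mu)=\frac{\min(|\mu|,|\mu|^{1/2})}{4C_0},\qquad
\Omega=\{z\ne0;\ \Re z\le\varphi(\Im z)\}\subset\Sigma .
\]
For $t>0$, let $\Gamma_t\subset\Omega$ be the curve $z=\varphi(\mu)-t^{-1}+i\mu$,
oriented by increasing $\mu\in\bR$.

\begin{lemma}\label{contour}
Let $n\ge1$ and $\rho\ge-1$. The set $\Omega$ is contained in the resolvent set of $P$,
and $\|R(z)\|\le C(1+|z|^{-1})$ on $\Omega$. For $t>0$,
\begin{equation}\label{cauchy}
S(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{-tz}R(z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\Omega$. If $\Re z\le-|\Im z|$, the resolvent bound follows from accretivity.
Otherwise $|\Im z|\ge|z|/\sqrt2$. We then use Theorem \ref{main} (a) if $|\Im z|>C_0$,
and Lemma \ref{real} if $|\Im z|\le C_0$, in which case $\Re z\le1/4$.

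The inversion formula for contraction semigroups \cite[Corollary III.5.15]{en} states
that, for $w\in D(P)$ and $\sigma>0$,
\[
S(t)w=\lim_{L\to\infty}\frac1{2\pi i}\int_{-\sigma-iL}^{-\sigma+iL}e^{-tz}R(z)w\,dz .
\]
Take $\sigma=1/t$ and move the path to $\Gamma_t$ inside $\Omega$. For fixed $t$, the
horizontal segments at $\Im z=\pm L$ contribute $O(L^{-1/2})$ by \eqref{high}. The
integral in \eqref{cauchy} converges in operator norm, so the identity extends from
$D(P)$ to $L^2$.
\end{proof}

Let $p_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/(4t)}$ be the heat kernel of $\bR^3$.

\begin{theorem}\label{L2}
Under the assumptions of Theorem \ref{main} (c), for $t\ge1$ and $w\in\vL^{2,s}$,
\begin{equation}\label{heat}
\|S(t)w-\w{\gm,w}\psi_0p_t\|\le Ct^{-3/4-\ep}\|w\|_s .
\end{equation}
\end{theorem}

\begin{proof}
Replace $\rho$ by $\min(\rho,1)$. For all $z\in\Omega$,
\[
\|R(z)w-\w{\gm,w}\psi_0\Phi_z\|\le C(1+|z|^{\ep-1/4})\|w\|_s .
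\]
Indeed, this is \eqref{res} when $|z|\le\delta$, and for $|z|>\delta$ both terms on the
left are $O(\|w\|_s)$ by Lemmas \ref{contour} and \ref{lap} (b). The residue theorem,
applied for each $\xi$, gives $p_t=\frac1{2\pi i}\int_{\Gamma_t}e^{-tz}\Phi_z\,dz$. On
$\Gamma_t$ we have $|e^{-tz}|=e^{1-t\varphi(\mu)}$, $|z|\ge|\mu|$ and $|dz|\le2\,d\mu$.
By \eqref{cauchy}, the left side of \eqref{heat} is therefore at most
\[
C\|w\|_s\int_\bR e^{-t\varphi(\mu)}\big(1+|\mu|^{\ep-1/4}\big)\,d\mu .
\]
The integral over $|\mu|\le1$ is $O(t^{-3/4-\ep})$, and that over $|\mu|\ge1$ is
$O(t^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b) and (c)]
Small eigenvalues were excluded in Theorem \ref{low}. By \eqref{J}, $S(t)^*=JS(t)J$.
Since $\gm$ and $\psi_0$ are even in $v$, \eqref{heat} also holds for $S(t)^*$. Now
$\|\psi_0p_t\|^2=(8\pi t)^{-3/2}$. Hence, for $w,w'\in\vL^{2,s}$ and $t\ge1$,
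\begin{align*}
\w{w',S(2t)w}&=\w{S(t)^*w',S(t)w}\\
&=(8\pi t)^{-3/2}\w{w',\gm}\w{\gm,w}+O(t^{-3/2-\ep})\|w'\|_s\|w\|_s .
\end{align*}
This is \eqref{asym} at time $2t$. It implies \eqref{decay} for $t\ge2$, because
$\gm\in\vL^{2,-s}$. For $0<t\le2$, \eqref{decay} follows from $\|S(t)\|\le1$.
\end{proof}

\noindent{\bf Remarks.} (a). The dimension enters twice. The first inequality in
\eqref{hardy} needs $n\ge3$, and $\Phi_z\in L^2$ needs $n\le3$.

(b). The method of \cite{w} also gives the boundary values $R(\lambda\pm i0)$ for small
$\lambda>0$ and an expansion of $R(z)$ up to the positive axis. These are not part of
its main theorem, and we do not reprove them.

\appendix

\section{Two inequalities for complex harmonic oscillators}

\begin{lemma}\label{fibre}
There is $C$, depending only on $n$, such that for $f\in C_0^\infty(\bR^n_v)$,
$\xi\in\bR^n$ and $\mu\in\bR$,
\begin{align}
|\mu|^{1/2}\|f\|&\le C\big(\|(N+iv\cdot\xi-i\mu)f\|+\|f\|\big),\label{A1}\\
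\min(|\xi|,1)\|f\|&\le C\big(\|(N+iv\cdot\xi)f\|+\|af\|\big).\label{A2}
\end{align}
\end{lemma}

\begin{proof}
Let $\|f\|=1$, and put
\[
b=v\cdot\xi-\mu,\quad q=\|(N+ib)f\|,\quad\alpha=\|af\|,\quad E=(\alpha^2+n/2)^{1/2}.
\]
By \eqref{osc}, $\|\nabla f\|\le E$ and $\||v|f\|\le2E$. Integration by parts gives
$\xi=\int|f|^2\nabla b\,dv=-2\Re\int b\bar f\,\nabla f\,dv$, so that
\begin{equation}\label{A3}
|\xi|\le2E\|bf\| .
\end{equation}
Since $a(bf)=b\,af+\xi f$ and $b$ is real,
\[
\Im\w{bf,(N+ib)f}=\|bf\|^2+\Im\w{\xi f,af}.
\]
Thus $\|bf\|^2\le q\|bf\|+|\xi|\alpha$, and \eqref{A3} yields
\begin{equation}\label{A4}
\|bf\|\le q+2E\alpha .
\end{equation}

From $\mu f=(v\cdot\xi)f-bf$, \eqref{A3} and \eqref{A4}, we obtain
\[
|\mu|\le2E|\xi|+\|bf\|\le(1+4E^2)(q+2E\alpha).
\]
Also $\alpha^2=\Re\w{f,(N+ib)f}\le q$, so $E\alpha\le E^2\le q+n/2$. Hence
$|\mu|\le C(1+q)^2$, which is \eqref{A1}.

For \eqref{A2}, take $\mu=0$. The inequality is obvious if $\alpha\ge1$. If
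$\alpha\le1$, then $E\le C$, and \eqref{A3} and \eqref{A4} give $|\xi|\le C(q+\alpha)$.
\end{proof}

\end{document}
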